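\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}

\def\C{{\mathbf C}}
\def\R{{\mathbf R}}
\def\Z{{\mathbf Z}}
\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\F{{\mathbf F}}
\def\O{{\mathcal O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mm}[4]{\left(\begin{smallmatrix} #1 & #2\\ #3 & #4\end{smallmatrix}\right)}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}
\title{A short proof of the functional equation of the Spin $L$-function on $\GSp_6$}
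\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pollack proved that the completed Spin $L$-function of a level one Siegel eigenform of degree three with a nonzero maximal Fourier coefficient has finitely many poles and satisfies a functional equation. We give a shorter proof, by writing his Rankin-Selberg integral in classical terms and unfolding it with linear algebra over a quaternion algebra. We also prove the Euler product of Evdokimov on which the theorem rests, by a calculation with the single Hecke operator $T(p)$.
\end{abstract}

\subjclass[2020]{Primary 11F66, 11F46; Secondary 11F60, 11R52}

\maketitle

\section{Introduction}
\subsection{Main theorem} This paper simplifies the proof of Pollack's theorem \cite{pollack} on the Spin $L$-function of Siegel modular forms of degree three.

Let $\mathcal H_3$ be the Siegel upper half-space, with variable $Z=X+iY$. Put $\Gamma=\Sp_6(\Z)$ and $e(x)=e^{2\pi i x}$. Let
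\[f(Z)=\sum_{T>0}a_f(T)\,e(\tr(TZ))\]
be a cuspidal Hecke eigenform of weight $2r$ for $\Gamma$, and let $\pi$ be the corresponding cuspidal representation of $\PGSp_6(\A)$. The degree eight Euler product $L(\pi,\Spin,s)$ is completed as
\[\Lambda(\pi,\Spin,s)=\Gamma_\C(s+r-2)\Gamma_\C(s+r-1)\Gamma_\C(s+r)\Gamma_\C(s+3r-3)L(\pi,\Spin,s),\]
with $\Gamma_\C(s)=2(2\pi)^{-s}\Gamma(s)$. The even Clifford algebra of a half-integral matrix $T>0$ is an order in a definite quaternion algebra over $\Q$. We call $T$ \emph{maximal} if this order is maximal.

\begin{theorem}[Pollack]\label{main} Assume that $a_f(T)\neq 0$ for some maximal $T$. Then $\Lambda(\pi,\Spin,s)$ extends meromorphically to $\C$, its poles lie in the finite set $\frac12\Z\cap[-2,3]$, and
\[\Lambda(\pi,\Spin,s)=\Lambda(\pi,\Spin,1-s).\]
\end{theorem}

Throughout, $B_0$ is the maximal order supplied by the hypothesis, $B=B_0\otimes\Q$, and $D_B$ is the product of the primes ramified in $B$. The integral we use is Pollack's: one pairs $f$ with an Eisenstein series on a group of type $D_6$ attached to $B$, and finds a Dirichlet series over the suborders of $B_0$. Its analysis is simplified in three places.

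First, \cite{pollack} obtains the Euler product of this Dirichlet series from a theorem of Evdokimov \cite{evdokimov} about the parabolic Hecke ring, which is quoted there. We prove the Euler product without writing down the coefficients of the degree eight Hecke polynomial. We need only that they commute with $T(p)$, and how they act on Fourier coefficients whose index is highly divisible by $p$. The calculation that remains is a count of points and lines on a conic over $\F_p$, and it covers $p=2$ and the ramified primes along with the others.

Second, we do without the Freudenthal construction. Since the weight is even, the Eisenstein series can be written as a sum over the Lagrangian subspaces of $B^6$. A Lagrangian that contains a nonzero rational vector contributes nothing. A parity argument shows that any other Lagrangian determines a unique Lagrangian of $\Q^6$, and this unfolds the integral.

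Third, we use no differential operators. The weight enters the constant term of the Eisenstein series only through subgroups $\SL_2$, so all weights are treated at once.

Apart from standard facts on quaternion algebras and gamma integrals, the results we quote are the Satake isomorphism, Tamagawa's identity for $\GL_3$, and the general theory of Eisenstein series. They are stated where they are used.

\subsection{Earlier work} The analogue of Theorem \ref{main} in degree two is due to Andrianov \cite{andrianov2}. In degree three, meromorphic continuation is a case of Langlands' method \cite{langlandsEP}, and the rest of the theorem was first proved in \cite{pollack}. B\"ocherer and Das \cite{bd} then showed that the hypothesis on $a_f$ always holds, and Eischen, Rosso and Shah \cite{ers} extended the integral to higher level, again relying on \cite{evdokimov}. Chenevier and Gan \cite{cg} have found a different proof, which allows vector-valued forms and determines the poles exactly. It uses triality and the theta correspondence, together with results of Arthur and Xu on endoscopic classification and arguments with Galois representations. We do not recover these refinements.

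Two ideas in section \ref{sec:dirichlet} have antecedents. Comparing Hecke operators with those of $\GL_n$, by passing to highly divisible indices, is Andrianov's technique \cite{andrianovFact, andrianovBook}. Recognizing a local $L$-factor through commutation with one operator is modelled on Baxter operators, which were related to $L$-factors by Gerasimov, Lebedev and Oblezin \cite{glo}. The archimedean integral of section \ref{sec:eval} is a variant of one computed by Garrett \cite{garrett}, and the intertwining integral for $\GL_2(B)$ in section \ref{sec:eis} is computed as in \cite[Section 7.2]{pollack}.

\subsection{Layout} Section \ref{sec:orders} relates orders to ternary quadratic forms. Section \ref{sec:dirichlet} proves the Euler product, and only its first theorem is used afterwards. The integral is defined and unfolded in section \ref{sec:global} and evaluated in section \ref{sec:eval}. Section \ref{sec:eis} treats the Eisenstein series. The symbol $\doteq$ means equality up to a nonzero factor independent of $s$, and $\zeta^B(s)$ is the Riemann zeta function without its Euler factors at the primes dividing $D_B$.

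\section{Quaternion orders and conics}\label{sec:orders}
Here we recall the correspondence of Gross and Lucianovic \cite{gl}, in the matrix form of \cite[Section 3]{pollack}. The part we need has a quick proof.

Write $x^*$, $\tr(x)=2\re(x)$ and $n(x)$ for the conjugate, trace and norm of $x\in B$. On matrices, $*$ is the conjugate transpose. Let $\mathcal A$ be the set of $3\times3$ matrices $c\,v^*v$, where $c\in\Q_{>0}$ and $v\in B^3$ is a row vector with $\Q$-linearly independent entries. For $A\in\pm\mathcal A$ put $T=\re(A)$ and $(a_1,a_2,a_3)=(A_{23},A_{31},A_{12})$. Then $T>0$ if $A\in\mathcal A$, and
\begin{equation}\label{cliff} A_{ij}+A_{ji}=2T_{ij},\qquad A_{ij}A_{jk}=T_{jj}A_{ik}.\end{equation}
These are the relations among the products $e_ie_j$ in the Clifford algebra of $T$, and they determine all the products $a_ia_j$.

\begin{lemma}\label{goodbasis} The map $A\mapsto(a_1,a_2,a_3)$ is a bijection from $\pm\mathcal A$ to the set of bases of $B/\Q$. Multiplying the basis on the right by $m\in\GL_3(\Q)$ replaces $A$ by $\det(m)\,m^{-1}A\,{}^tm^{-1}$. The lattice spanned by the basis is the image of an order if and only if $T$ is half-integral. That order is then $\Z+\sum\Z a_i$, the even Clifford algebra of $T$.
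\end{lemma}
\begin{proof} Modulo $\Q$ the matrix $A$ is antisymmetric, so the transformation rule is the usual one for $\wedge^2\Q^3$. We may normalize $v_1=1$, and then use $\GL_3(\Q)$ to reach $v=(1,i,j)$ with $i,j$ pure and anticommuting. Now $(a_1,a_2,a_3)$ is proportional to $(-ij,-j,i)$, which is a basis. So the map takes values in bases, and it is onto by the transformation rule. For $x_2,x_3\in\Q$, (\ref{cliff}) gives
\begin{equation}\label{shift}(a_2+x_2)(a_3+x_3)\equiv -T_{11}a_1+x_3a_2+x_2a_3\pmod\Q,\end{equation}
and likewise for cyclic permutations of the indices. Hence the $a_i$ are the only lifts of the basis with $a_{i+1}a_{i+2}\in\Q+\Q a_i$, and they determine the $T_{ii}$. This proves injectivity.

If $T$ is half-integral, then $\Z+\sum\Z a_i$ is a ring by (\ref{cliff}). Conversely, if an order has basis $1$, $a_i+x_i$, then (\ref{shift}) shows that the $x_i$ and $T_{ii}$ are integers. So the $a_i$ lie in the order and have integral traces.
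\end{proof}

From now on a \emph{lattice} is a lattice in $B/\Q$. By the lemma, $\SL_3(\Z)$ acts freely on $\mathcal A$, and its orbits correspond to lattices. Thus a lattice $L$ has a matrix $T_L>0$, defined up to equivalence. We have $T_{\lambda L}=\lambda T_L$ for $\lambda>0$, and $\det T_{L'}=[L:L']\det T_L$, where $[L:L']$ is the ratio of covolumes. The reduced discriminant of an order $\O$ is $4\det T_\O$ \cite{gl}, so $4\det T_{B_0}=D_B$.

We identify an order with its image in $B/\Q$, so that $\lambda\O$ stands for the order $\Z+\lambda\O$. This respects inclusions, intersections and indices, because integral elements that are congruent modulo $\Q$ are congruent modulo $\Z$. For the same reason, the orbits in $\mathcal A\cap M_3(B_0)$ correspond to the suborders of $B_0$.

Let $w_i$ be the class of $a_i$ in $B/\Q$, and view $q_L=\sum_{i,j}T_{ij}w_iw_j$ as an element of $\Sym^2(B/\Q)$. The lemma says that $q_{L'}=[L:L']\,q_L$, and that $L$ is an order if and only if $q_L$ has integer coefficients in a basis of $L$. Fix a prime $p$, and write $q_L=\sum_{i\le j}q_{ij}w_iw_j$ in any basis. The lattice with basis $w_1'=p^\alpha w_1$, $w_2'=p^\beta w_2$, $w_3'=p^\gamma w_3$ then has the form
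\begin{equation}\label{abc}
p^{\beta+\gamma-\alpha}q_{11}w_1'^2+p^{\gamma}q_{12}w_1'w_2'+p^{\beta}q_{13}w_1'w_3'+p^{\alpha-\beta+\gamma}q_{22}w_2'^2+p^{\alpha}q_{23}w_2'w_3'+p^{\alpha+\beta-\gamma}q_{33}w_3'^2.
\end{equation}

An order $\O$ is \emph{primitive} (at $p$) if $q_\O\not\equiv0\bmod p$, that is, if $p^{-1}\O$ is not an order. The sublattices and the superlattices of $\O$ of index $p$ are the points and the lines of a projective plane over $\F_p$. Let $C_\O$ be the conic $q_\O=0$ in this plane; it is the whole plane if $\O$ is imprimitive. By (\ref{abc}), \emph{a point or a line is an order if and only if it lies in $C_\O$.} Put $\epsilon(\O)=1$ if $C_\O$ is a pair of distinct rational lines, $\epsilon(\O)=-1$ if it is a pair of distinct conjugate lines, and $\epsilon(\O)=0$ otherwise. If $\O$ is primitive, $C_\O$ has $p+1+p\,\epsilon(\O)$ points. If $\O$ is maximal at $p$, then it is primitive, and $C_\O$ is smooth exactly when $p\nmid D_B$.

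\section{The Euler product}\label{sec:dirichlet}
For an order $\O$ in $B$, set $b_f(\O)=a_f(T_\O)\det(T_\O)^{1-r}$. This section proves the following identity, which Pollack deduced from \cite{evdokimov}.

\begin{theorem}\label{euler} For $\re(s)$ large,
\[\sum_{\lambda\ge1}\ \sum_{\O\subseteq B_0}\frac{b_f(\lambda\O)}{\lambda^{s}\,[B_0:\O]^{s+1}}=b_f(B_0)\,\frac{L(\pi,\Spin,s)}{\zeta(2s)\,\zeta^B(2s+2)}.\]
\end{theorem}

\subsection{Hecke operators} Fix $p$. Let $\mathcal F$ be the space of functions $b$ on the orders of $B$ that depend only on the class of $T_\O$. We extend such functions by zero to all lattices.

The spherical Hecke algebra of $\PGSp_6(\Q_p)$ acts on formal Fourier series with $\GL_3(\Z)$-invariant coefficients \cite[Chapters 3 and 4]{andrianovBook}. A double coset $h=\bigsqcup\Gamma g$, with $g=\mm{\nu\,{}^tD^{-1}}{S}{0}{D}$, sends $f$ to $\sum_g\nu^{3r}\det(D)^{-2r}f(gZ)$. On the normalized coefficients this reads
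\begin{equation}\label{hecke}(hb)(T)=\sum_g\nu^3\det(D)^{-2}\,e\big(\nu^{-1}\tr(T\,{}^tDS)\big)\,b\big(\nu^{-1}DT\,{}^tD\big).\end{equation}
The substitution on $T$ is that of Lemma \ref{goodbasis} for $m=\nu^{-1}\det(D)D^{-1}$. We thus have an action of the commutative Hecke algebra on $\mathcal F$.

For $j=3,1,-1,-3$, define the \emph{$j$-neighbors} of a lattice $L$ to be, respectively, $pL$, the sublattices of index $p$, the superlattices of index $p$, and $p^{-1}L$. In $T(p)$, each $D$ of determinant $p^i$ comes with $p^{i(i+1)/2}$ matrices $S$, and the exponentials in the nonzero terms of (\ref{hecke}) are $1$. So $H=p^{-3}T(p)$ acts by
\[(Hb)(\O)=\sum_j\omega_j\sum_{L\text{ a $j$-neighbor of }\O}b(L),\qquad\omega_{\pm3}=1,\quad\omega_{\pm1}=p^{-1}.\]

For any $h$, the exponentials are $1$ at all orders $p^N\O$, once $N$ is large in terms of $h$. What is left of (\ref{hecke}) is the Satake transform of $h$ to the Levi subgroup $\GL_3$, acting on lattices. Identify the Hecke algebra of $\GL_3$ with the symmetric Laurent polynomials in $x_1,x_2,x_3$, so that the sum over $1$-neighbors is $p(x_1+x_2+x_3)$ and $L\mapsto pL$ is $x_0=x_1x_2x_3$. Then $H$ has transform $\sum_{i=0}^3(x_i+x_i^{-1})$, the character of the Spin representation. Let $Q$ be the polynomial in $z$, with Hecke operators as coefficients, whose transform is
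\[\prod_{i=0}^3(1-x_iz)(1-x_i^{-1}z).\]
At $z=p^{-s}$ we have $Qb_f=L(\pi_p,\Spin,s)^{-1}b_f$, by the definition of the Euler factor.

\subsection{The local identity} Put $t=z/p$. Given an order $R$, we consider only lattices $L$ that agree with $R$ away from $p$, and we write $[R:L]=p^{\ell(L)}$. Define operators on $\mathcal F[[z]]$ by
\[(Ub)(R)=b(pR),\qquad(\Xi b)(R)=\sum_{\O\subseteq R}\ \sum_{n\ge0}t^{\ell(\O)}z^n\,b(p^n\O),\]
where $\O$ runs over orders. Let $\kappa$ be multiplication by the function
\[\kappa(R)=\begin{cases}1&\text{if $R$ is imprimitive,}\\ 1-z^2&\text{if $R$ is primitive and $C_R$ is singular,}\\ (1-z^2)(1-t^2)&\text{if $R$ is primitive and $C_R$ is smooth.}\end{cases}\]
Let $\mathcal P$ be the finite set of orders $R'$ with $pR\subseteq R'\subseteq p^{-1}R$. The following lemma is proved in section \ref{sec:count}.

\begin{lemma}\label{key} For each order $R$ there are $c(R')\in\C[t,t^{-1}]$, with $t^3c(pR)=\kappa(R)$, such that for all $b$
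\[(\Xi Hb)(R)=\sum_{R'\in\mathcal P}c(R')\,t^{\ell(R')}\,(\Xi b)(R').\]
\end{lemma}

\begin{proposition}\label{local} If $R$ is maximal at $p$, then $(\Xi Qb)(R)=\kappa(R)\,b(R)$ for all $b\in\mathcal F$.
\end{proposition}
\begin{proof} Call an operator homogeneous of degree $d$ if its value at each $R$ is a linear combination of the $b(\O)$ with $\det T_\O=p^d\det T_R$. Each coefficient of each of our operators is a finite sum of homogeneous ones. The top component of $H$ is $U$, of degree $3$. An operator of negative degree vanishes at an order that is maximal at $p$. So it suffices to show that every coefficient of
\[\Theta=\Xi Q-\kappa=\sum_n\Theta_nz^n\]
has negative degree.

This is true at highly divisible orders. Indeed, let $N$ be large in terms of $n$. Then $\kappa(p^NR)=1$, and every lattice that enters $(\Theta_nb)(p^NR)$ is an order. Tamagawa's identity \cite{tamagawa} says that the sum over all sublattices $L$, weighted by $t^{\ell(L)}$, has transform $\prod_{i=1}^3(1-x_iz)^{-1}$. So at $p^NR$ the operator $\Theta_n$ acts as the coefficient of $z^n$ in $\prod_{i=0}^3(1-x_i^{-1}z)-1$, which has negative degree. In terms of homogeneous components,
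\begin{equation}\label{deep}U^N\Theta_n^{(d)}=0\qquad\text{for }d\ge0.\end{equation}

Since $\Xi\equiv1\bmod z$, we may form $H'=\Xi H\Xi^{-1}$, and $H'\equiv H\bmod z$. By Lemma \ref{key}, $H'-\kappa U$ has degree at most $2$. As $Q$ commutes with $H$,
\[\Theta H-H'\Theta=H'\kappa-\kappa H.\]
The right side has degree at most $2$, because $U\kappa=U$. Assume inductively that $\Theta_m$ has negative degree for $m<n$. Taking the coefficient of $z^n$, we find that $\Theta_nH-H\Theta_n$ has degree at most $2$. If the top component $\Theta_n^{(d)}$ had $d\ge0$, it would therefore commute with $U$, and (\ref{deep}) would give $\Theta_n^{(d)}U^N=0$. But $U$ is surjective on $\mathcal F$, so $\Theta_n^{(d)}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euler}] The series converges absolutely for $\re(s)$ large, since $a_f(T)=O(\det(T)^r)$. For a finite set $\Sigma$ of primes, let $\mathcal D_\Sigma$ be the sum of the terms with $\lambda\,[B_0:\O]$ prime to $\Sigma$. Let $p\notin\Sigma$ and $z=p^{-s}$. Being an order is a local condition, so $\mathcal D_\Sigma$ is obtained from $\mathcal D_{\Sigma\cup\{p\}}$ by replacing each $b_f(R)$ with $(\Xi b_f)(R)$. These $R$ are maximal at $p$, and Proposition \ref{local} gives
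\[\mathcal D_\Sigma=\kappa(B_0)\,L(\pi_p,\Spin,s)\,\mathcal D_{\Sigma\cup\{p\}}.\]
Here $\kappa(B_0)^{-1}$ is the Euler factor of $\zeta(2s)\zeta^B(2s+2)$ at $p$. Finally, $\mathcal D_\Sigma\to b_f(B_0)$ as $\Sigma$ exhausts the primes.
\end{proof}

\subsection{Proof of Lemma \ref{key}}\label{sec:count}
For a lattice $L$, put $\tilde b(L)=\sum_{n\geq 0}z^nb(p^nL)$, and let $N_j(L)$ be the number of $j$-neighbors of $L$ that are suborders of $R$. From the definitions,
\[(\Xi Hb)(R)=\sum_Lt^{\ell(L)}\,\tilde b(L)\sum_j\omega_jt^jN_j(L).\]
If $L$ is a neighbor of an order but is not an order, then $pL$ is a primitive order by (\ref{abc}), and $\tilde b(L)=z\tilde b(pL)$. So put $N_j'(\O)=N_j(p^{-1}\O)$ for primitive $\O$, and $N_j'(\O)=0$ for other orders. Noting that $N'_{-3}=0$, we get a sum over orders,
\begin{gather*}(\Xi Hb)(R)=\sum_\O t^{\ell(\O)}\,\tilde b(\O)\,\Psi(\O),\\
\Psi=t^{-3}(N_{-3}+N'_{-1})+p^{-1}t^{-1}(N_{-1}+pN'_1)+p^{-1}t\,(N_1+p^2N'_3)+t^3N_3.\end{gather*}
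We will show that $\Psi(\O)$ vanishes unless $p\O\subseteq R$, and that it then depends only on the ring $\widehat\O$ generated by $\O$ and $pR$.

\subsubsection*{Orders not contained in $R$} Here only $N_1$ and $N_3$ can be nonzero, since the other numbers count orders containing $\O$. They are the indicator functions of the conditions $[\O+R:R]=p$ and $p\O\subseteq R$. So $\Psi(\O)$ depends only on $\O+R$, and is zero unless $p\O\subseteq R$. Assume the latter. The identity $xy+yx=\tr(x)y+\tr(y)x-\tr(xy^*)$, for $x\in\O$ and $y\in pR$, shows that $\O+pR\O$ is a ring. It is therefore $\widehat\O$. Since $pR\O\subseteq R$, we have $\widehat\O+R=\O+R$. Hence $\widehat\O\in\mathcal P$ and $\Psi(\O)=\Psi(\widehat\O)$.

\subsubsection*{Suborders of $R$} Choose a basis of $R$ in which $\O$ has exponents $\alpha\ge\beta\ge\gamma\ge0$, so that $q_\O$ is (\ref{abc}). Let $k$ be the number of positive exponents. We claim that
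\begin{equation}\label{counts}\begin{aligned}N_{-3}+N'_{-1}&=\delta_{k,3},&N_{-1}+pN'_1&=\frac{p^k-1}{p-1}+\delta_{k,2}\,\epsilon(\O),\\ N_3&=1,&N_1+p^2N'_3&=p^2+p+1+p\,\epsilon(\O).\end{aligned}\end{equation}
The second line holds because $N_1$ counts the points of $C_\O$, and $N_3'=1$ for primitive $\O$. For the first line, note that $\O$ has index $p^k$ in $R\cap p^{-1}\O$. The $(-1)$-neighbors of $\O$ inside $R$ are the $(p^k-1)/(p-1)$ lines whose equations involve only $w_1',\dots,w_k'$. This settles the case of imprimitive $\O$, and the case $k=0$ is trivial. Let $\O$ be primitive. Then $N_{-3}=0$, and $N'_{-1}=0$ unless $k=3$.
\begin{itemize}
\item If $k=1$, then $w_1'$ divides $q_\O$ modulo $p$. So $N_{-1}=1$, while $N_1'=0$.
\item If $k=2$, then $q_\O$ reduces to a nonzero form in $w_1',w_2'$, so $N_{-1}=1+\epsilon(\O)$. The only candidate for $N_1'$ has exponents $(\alpha-1,\beta-1,0)$. It is an order by (\ref{abc}), so $N_1'=1$.
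\item If $k=3$, then $C_\O$ is the double line $w_1'=0$, so $N_{-1}=1$ and $N'_{-1}\le1$. The coefficient of $w_1'^2$ is prime to $p$, so $\alpha\ge\beta+\gamma$, and the last three coefficients in (\ref{abc}) are divisible by $p^2$. It follows that $(\alpha-2,\beta-1,\gamma-1)$ gives a suborder of $R$, so $N'_{-1}=1$. It also follows that a $1$-neighbor of $p^{-1}\O$ is an order exactly when it contains $p^{-1}w_1'$, so $N_1'=p+1$.
\end{itemize}
This proves (\ref{counts}).

The order $\widehat\O=\O+pR$ is obtained by lowering the positive exponents to $1$. This preserves $k$, and by (\ref{abc}) it preserves $\epsilon$. Indeed, for $k=1$, $\epsilon(\O)$ is $0$ or $1$ according as $p$ divides both $q_{12}$ and $q_{13}$ or not. For $k=2$ it is the Kronecker symbol of $q_{12}^2-4q_{11}q_{22}$ at $p$, and for $k=3$ it is $0$. So again $\Psi(\O)=\Psi(\widehat\O)$.

\subsubsection*{M\"obius inversion} Define $c$ on the finite poset $\mathcal P$ by requiring, for $\O\in\mathcal P$, that
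\[\Psi(\O)=\sum_{R'\in\mathcal P,\ R'\supseteq\O}c(R').\]
By what we have shown, this equation then holds for all $\O$. That is the formula in the lemma, and it remains to compute $c(pR)$.

The orders between $pR$ and $R$ are $pR$ itself, one order with $k=2$ for each line of the plane, one with $k=1$ for each point of $C_R$, and $R$. Give them the weights $\mu=1$, $-1$, $p$ and $p(p+1-N_1(R))$, respectively. The total weight of those contained in a given one is zero, unless the given one is $pR$. Also, $R'\cap R=pR$ forces $R'=pR$. Hence $c(pR)=\sum\mu(\O)\Psi(\O)$. Let $\sigma_k$ be the sum of $\epsilon(\O)$ over those of these orders with a given $k$, and put $\epsilon=\epsilon(R)$. By (\ref{counts}),
\[t^3c(pR)=1+t^2\big(N_1(R)-p^2-p-1-p^{-1}\sigma_2\big)+t^4\big(p\sigma_1-\sigma_2+\mu(R)\epsilon\big).\]
By the values of $\epsilon(\O)$ found above, $\sigma_1$ is the number of points of $C_R$ where the gradient of $q_R$ is nonzero. Similarly, $\sigma_2$ is the number of lines meeting $C_R$ in exactly two rational points, minus the number meeting it in two conjugate points. The values are:
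\[\begin{array}{l|cccc|c}
&N_1(R)&\mu(R)&\sigma_1&\sigma_2&t^3c(pR)\\ \hline
\text{imprimitive}&p^2+p+1&-p^3&0&0&1\\
\text{singular}&p+1+p\epsilon&-p^2\epsilon&p\epsilon(1+\epsilon)&p^2\epsilon&1-p^2t^2\\
\text{smooth}&p+1&0&p+1&p&1-(p^2+1)t^2+p^2t^4
\end{array}\]
In each case the last entry is $\kappa(R)$. \qed

\section{The global integral}\label{sec:global}
\subsection{Construction} Give the left $B$-vector space $B^6$ of row vectors the skew-Hermitian form $\langle x,y\rangle=x\mm{}{1_3}{-1_3}{}y^*$. It extends the symplectic form on $\Q^6$. A \emph{Lagrangian} of either space is a totally isotropic subspace of dimension three.

Put $B_p=B\otimes\Q_p$ and $B_{0,p}=B_0\otimes\Z_p$. For a $3\times6$ matrix $M$ over $B_p$, set $\|M\|_p=\vol(MB_{0,p}^6)^{1/2}$, where the lattice of columns $B_{0,p}^3$ has volume one. Then $\|mMk\|_p=|\Nrd(m)|_p\|M\|_p$ for $m\in\GL_3(B_p)$ and $k\in\GL_6(B_{0,p})$, with $\Nrd$ the reduced norm. If the rows of $M=(C\ D)$ are a basis of a Lagrangian $V\subset B^6$, define
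\[j_V(Z)=\Nrd(CZ+D)\prod_p\|M\|_p,\]
taking the reduced norm in $M_3(B\otimes\C)$. Since $\Nrd$ is positive on $\GL_3(B)$, the product formula shows that $j_V$ depends only on $V$. We have $j_{V\gamma}(Z)=j_V(\gamma Z)\det(cZ+d)^2$ for $\gamma=\mm{*}{*}{c}{d}\in\Gamma$. Hence
\[E(Z,s)=\sum_Vj_V(Z)^r\left(\frac{\det Y}{|j_V(Z)|}\right)^{s+r+2}\]
has weight $-2r$, and $f(Z)E(Z,s)$ is $\Gamma$-invariant. The normalizing factor is
\[\Delta(s)=D_B^s\,\pi^{-3s}\,\Gamma(s+r+2)\Gamma(s+r)\Gamma(s+r-2)\,\zeta(2s+4)\zeta^B(2s+2)\zeta(2s).\]
We defer the proof of the next theorem to section \ref{sec:eis}.

\begin{theorem}\label{eis} The series $E(Z,s)$ converges absolutely for $\re(s)>3$. The function $E^*(Z,s)=\Delta(s)E(Z,s)$ extends to a meromorphic family of functions of moderate growth. Its poles lie in $\frac12\Z\cap[-2,3]$, and $E^*(Z,s)=E^*(Z,1-s)$.
\end{theorem}

With $d\mu=\det(Y)^{-4}\,dX\,dY$, the Rankin-Selberg integral is
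\[I(s)=\int_{\Gamma\backslash\mathcal H_3}f(Z)E(Z,s)\,d\mu.\]
Cusp forms decay rapidly, so $\Delta(s)I(s)$ inherits the continuation, the bound on the poles, and the functional equation from Theorem \ref{eis}.

\subsection{Unfolding} Call a Lagrangian $V\subset B^6$ \emph{generic} if $V\cap\Q^6=0$. Let $W_0=0\oplus\Q^3$.

\begin{lemma}\label{orbit} If $V$ is generic, there is a unique Lagrangian $W\subset\Q^6$ with $\dim_B(V\cap BW)\ge2$.
\end{lemma}
\begin{proof} Let $F=\Q(a)$ be a quadratic subfield of $B$, and write $B=F\oplus Fj$ with $ja=a^*j$. The coefficient of $j$ in $\langle x,y\rangle$ is a nondegenerate symmetric bilinear form on the twelve-dimensional $F$-space $B^6$. The subspaces $V$, $BW_0$ and $F^6$ are maximal isotropic for it. Such subspaces form two families, and two of them are in the same family exactly when their intersection has even dimension. Now $V\cap BW_0$ is a $B$-space, while $F^6\cap BW_0$ has dimension three. So $V\cap F^6$ has odd dimension, and contains some $x\neq0$.

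Write $x=u+av$ with $u,v\in\Q^6$. Since $V$ is generic, $u$ and $v$ span a plane $\Pi(x)$. It is isotropic because $\langle x,x\rangle=0$. Take a nonzero $x'=u'+a'v'\in V$ in the same way, for a second field $F'=\Q(a')$. The elements $1,a,a'^*,aa'^*$ are a basis of $B$, so $\langle x,x'\rangle=0$ implies $\Pi(x)\perp\Pi(x')$. The vectors $x,x'$ are independent over $B$, since $x'=yx$ would put $y$ and $ya$ in $F'$. Hence $\Pi(x)\neq\Pi(x')$, for otherwise $V$ would contain $B\Pi(x)$. So $W=\Pi(x)+\Pi(x')$ is a Lagrangian with the required property.

Let $W'$ be another. For every quadratic subfield $F''$, the $F''$-subspaces $V\cap BW'$ and $F''W'$ of $BW'$ meet nontrivially, as $4+3>6$. Apply this to two distinct fields other than $F$ and $F'$. It shows that $W'$ is the sum of two planes orthogonal to $W$, so $W'=W$.
\end{proof}

\begin{lemma}\label{height} The generic $V$ with $W=W_0$ correspond bijectively to the primitive pairs $(A,d)\in M_3(B_0)\oplus\Z$ with $A\in\mathcal A$. If $T=\re(A)$, then $j_V(Z)=(\tr(TZ)+d)^2$.
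\end{lemma}
\begin{proof} A Lagrangian $V$ with $\dim(V\cap BW_0)=2$ projects onto a line $Bv$ in the first copy of $B^3$. By isotropy, it is spanned by the $(0,y)$ with $yv^*=0$ and one vector $(v,y_0)$ for which $\delta=y_0v^*$ is rational. Any $v\ne0$ and $\delta\in\Q$ can occur, and $V$ is generic exactly when the entries of $v$ are independent over $\Q$. Replacing $v$ by $xv$ multiplies $(v^*v,\delta)$ by $n(x)$, and $Bv$ is the row space of $v^*v$. So writing $(v^*v,\delta)=\rho\,(A,d)$, with $\rho>0$ and $(A,d)$ primitive, defines the bijection.

Take $m\in\GL_3(B)$ with first row $v$. Then $V$ has the basis $M=(C\ D)$, where $C=\diag(1,0,0)\,m$ and $D=\diag(\delta,1,1)\,(m^*)^{-1}$. The matrix $(CZ+D)m^*$ is triangular, with diagonal $(vZv^*+\delta,1,1)$. Therefore
\[\Nrd(CZ+D)=\eta\,(\tr(TZ)+d)^2,\qquad\eta=\rho^2/\Nrd(m)>0.\]
It remains to see that $\|M\|_p=|\eta|_p$ for all $p$. The ratio of the two sides is the same for all bases $M$ of $V\otimes\Q_p$. The one-sided ideals of $B_{0,p}$ are principal, so after scaling $v$ by $B_p^\times$ we may take $m\in\GL_3(B_{0,p})$. Then $\|M\|_p=\max(1,|\delta|_p)^2$. Moreover $v^*v=m^*\diag(1,0,0)\,m$ is primitive, so $|\rho|_p=\max(1,|\delta|_p)$.
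\end{proof}

Put $\varphi(\tau)=\tau^{2r}|\tau|^{-2(s+r+2)}$, and let $S_3(\Z)$ be the group of integral symmetric matrices, acting on $\mathcal H_3$ by translation.

\begin{theorem}\label{unfold} For $\re(s)$ large,
\[\zeta(2s+4)I(s)=\sum_{\O\subseteq B_0}\int_{S_3(\Z)\backslash\mathcal H_3}f(Z)\sum_{d\in\Z}\varphi(\tr(T_\O Z)+d)\,\det(Y)^{s+r+2}\,d\mu.\]
\end{theorem}
\begin{proof} The series $\det(Y)^{-r}E(Z,s)$ is majorized termwise by the Eisenstein series of weight zero at $\re(s)$. So the sum and the integral converge absolutely together.

Fix a nonzero isotropic subspace $W'\subset\Q^6$, and let $N$ be the unipotent radical of its stabilizer in $\Sp_6$. If $V\cap\Q^6=W'$, then $BW'\subseteq V\subseteq BW'^\perp$. Hence $N(\R)$ preserves $V\otimes\R$ and acts on it with reduced norm one. The term of $V$, lifted to $\Sp_6(\R)$, is thus left $N(\R)$-invariant. When we unfold the sum over the $\Gamma$-orbit of $W'$, the constant term of $f$ along $N$ appears as an inner integral. So only generic $V$ contribute.

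The group $\Gamma$ is transitive on the Lagrangians of $\Q^6$, and the stabilizer of $W_0$ acts on $\mathcal H_3$ through $\SL_3(\Z)\ltimes S_3(\Z)$. By Lemma \ref{orbit}, $I(s)$ unfolds to the quotient by this group, with the sum restricted to the $V$ of Lemma \ref{height}. Since $\varphi$ is homogeneous of degree $-2s-4$, the factor $\zeta(2s+4)$ removes the condition that $(A,d)$ be primitive. Finally, $\SL_3(\Z)$ acts freely on $\mathcal A\cap M_3(B_0)$, with one orbit for each suborder of $B_0$.
\end{proof}

\section{Computation of the unfolded integral}\label{sec:eval}
Together with Theorem \ref{eis}, the following result proves Theorem \ref{main}, since $b_f(B_0)\ne0$ by hypothesis.

\begin{theorem}\label{eval} We have $\Delta(s)I(s)\doteq b_f(B_0)\,\Lambda(\pi,\Spin,s)$.
\end{theorem}
\begin{proof} Take $\re(s)$ large, write $d^*Y=\det(Y)^{-2}dY$, and set
\[\mathcal W(y)=\int_\R\varphi(x+iy)\,e(x+iy)\,dx,\qquad J(s)=\int_{Y>0}\mathcal W(\tr Y)\det(Y)^{s+r}\,d^*Y.\]
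In Theorem \ref{unfold}, apply Poisson summation to the sum over $d$. With $T=T_\O$, the integral over $X$ becomes $\sum_{\lambda\ge1}a_f(\lambda T)\lambda^{2s+3}\mathcal W(\tr(\lambda TY))$. After integration over $Y$, the term of $\lambda$ is
\[a_f(\lambda T)\,\lambda^{2s+3}\det(\lambda T)^{-s-r}J(s)=b_f(\lambda\O)\,\lambda^{-s}\det(T)^{-s-1}J(s).\]
Since $\det T=[B_0:\O]D_B/4$, Theorem \ref{euler} yields
\begin{equation}\label{IJ}\zeta(2s+4)\zeta^B(2s+2)\zeta(2s)\,I(s)=(D_B/4)^{-s-1}J(s)\,b_f(B_0)\,L(\pi,\Spin,s).\end{equation}

To compute $J(s)$, write $\varphi(x+iy)=(-1)^r(y-ix)^{-\alpha}(y+ix)^{-\beta}$, with $\alpha=s+2-r$ and $\beta=s+2+r$. We have
\[(y\mp ix)^{-\alpha}=\frac{(2\pi)^\alpha}{\Gamma(\alpha)}\int_0^\infty u^{\alpha-1}e^{-2\pi uy}e(\pm ux)\,du,\]
and the same with $\beta$. Fourier inversion then gives
\[\mathcal W(y)=\frac{(-1)^r(2\pi)^{2s+4}}{\Gamma(\alpha)\Gamma(\beta)}\int_0^\infty u^{\alpha-1}(1+u)^{\beta-1}e^{-4\pi(1+u)y}\,du.\]
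Next use Siegel's integral
\[\int_{Y>0}e^{-c\tr Y}\det(Y)^{s+r}\,d^*Y=\pi^{3/2}c^{-3s-3r}\,\Gamma(s+r)\Gamma(s+r-\tfrac12)\Gamma(s+r-1)\]
with $c=4\pi(1+u)$. The remaining integral over $u$ is a beta integral, equal to $\Gamma(\alpha)\Gamma(s+3r-3)/\Gamma(2s+2r-1)$. By the duplication formula,
\[J(s)\doteq(64\pi)^{-s}\,\frac{\Gamma(s+r-1)\Gamma(s+3r-3)}{\Gamma(s+r+2)}.\]
Insert this in (\ref{IJ}), and multiply by $D_B^s\pi^{-3s}\Gamma(s+r+2)\Gamma(s+r)\Gamma(s+r-2)$. The exponential factors combine to $(2\pi)^{-4s}$, and the four gamma factors that remain are those of $\Lambda(\pi,\Spin,s)$.
\end{proof}

\section{The Eisenstein series}\label{sec:eis}
It remains to prove Theorem \ref{eis}.

\subsection{The general theory} Let $G$ be the identity component of the isometry group of $(B^6,\langle\ ,\ \rangle)$, and let $P$ be the stabilizer of $BW_0$. All rational isometries have reduced norm one and so lie in $G$. By Witt's theorem, $P(\Q)\backslash G(\Q)$ is the set of Lagrangians. The standard minimal parabolic $P_0\subset P$ has Levi subgroup $(B^\times)^3$, and the relative root system is of type $C_3$. The roots in the unipotent radical of $P$ are the $u_i+u_j$ with $i\le j$. Write $(\lambda_1,\lambda_2,\lambda_3)$ for the character $\prod|n(m_i)|^{\lambda_i}$ of the Levi subgroup. Then $\delta_{P_0}^{1/2}=(\frac92,\frac52,\frac12)$.

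Let $K_p=G(\Q_p)\cap\GL_6(B_{0,p})$ and $K_\infty=\{g\in G(\R):gg^*=1\}$, and let $K$ be their product. The Iwasawa decomposition $G(\A)=P_0(\A)K$ holds; at $p$, this is because a unimodular isotropic vector of $B_{0,p}^6$ extends to a hyperbolic basis. For $g\in G(\A)$ with bottom half $M=(C\ D)$, put $j(g)=\Nrd(iC_\infty+D_\infty)$, where $i\in\C$. This is a character on $K_\infty$, and it is nowhere zero by the Iwasawa decomposition. Define
\[\Phi_s(g)=j(g)^r|j(g)|^{-s-r-2}\prod_p\|M\|_p^{-s-2},\qquad\mathcal E(g,s)=\sum_{\gamma\in P(\Q)\backslash G(\Q)}\Phi_s(\gamma g).\]
For $g=\mm{*}{*}{c}{d}\in\Sp_6(\R)$ we have $\mathcal E(g,s)=\det(ci+d)^{2r}E(g\cdot i,s)$, term by term. The section $\Phi_s$ lies in the representation induced (with normalization) from the character
\[\lambda=(s-\tfrac52,\ s-\tfrac12,\ s+\tfrac32)\]
of $P_0(\A)$.

Let $\Omega$ be the set of the eight Weyl group elements that keep $u_1-u_2$ and $u_2-u_3$ positive, and let $w_0$ be the longest of them. For $w\in\Omega$, let $S_w$ be the set of positive roots that $w$ makes negative. It consists of roots $u_i+u_j$, and is stable under increasing $i$ or $j$. We use the following facts \cite{langlandsFE}, \cite[Chapters II and IV]{mw}.
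\begin{enumerate}
\item The series $\mathcal E(g,s)$ converges absolutely for $\re(s)>3$, and extends to a meromorphic family of automorphic forms, of locally uniform moderate growth.
\item Its constant term along $P_0$ is $\sum_{w\in\Omega}c_w(s)\Phi_{w\lambda}$, where $\Phi_{w\lambda}$ is the section for $w\lambda$ that agrees with $\Phi_s$ on $K$. By the Gindikin-Karpelevich factorization, $c_w(s)$ is the product of the rank one intertwining integrals attached to the roots in $S_w$.
\item The cuspidal support of $\mathcal E$ is on $P_0$, so $\Delta(s)\mathcal E(g,s)$ is holomorphic wherever its constant term along $P_0$ is.
\item One has $\mathcal E(g,s)=c_{w_0}(s)\,\mathcal E(g,1-s)$.
\end{enumerate}

\subsection{The rank one integrals} Put $\xi(u)=\pi^{-u/2}\Gamma(u/2)\zeta(u)$, and
\[\xi_r(x)=\pi^{-x}\Gamma(x+r)\zeta(2x),\qquad\xi_B(u)=D_B^{u/2}\,\Gamma_\C(u)\,\zeta(u)\zeta^B(u-1).\]
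The first is a polynomial times $\xi(2x)$. The second is a constant times
\[(u-1)\,\xi(u)\,\xi(u-1)\prod_{p|D_B}(p^{u/2}-p^{1-u/2}).\]
Since $D_B$ has an odd number of prime factors, $\xi_B(u)=\xi_B(2-u)$.

\begin{lemma}\label{rankone} The long root $2u_i$ contributes $\xi_r(\frac12-\lambda_i)/\xi_r(\frac12+\lambda_i)$ to $c_w(s)$. The short root $u_i+u_j$ contributes $\xi_B(\lambda_i+\lambda_j)/\xi_B(\lambda_i+\lambda_j+2)$.
\end{lemma}
\begin{proof} The long simple root belongs to an $\SL_2\subset\Sp_6$, on which $j^r$ has weight $2r$. So the first factor is the one in the constant term of the classical Eisenstein series of that weight for $\SL_2(\Z)$. With $x=\frac12+\lambda_i$, it is
\[\frac{(-1)^r\,\Gamma(x)^2}{\Gamma(x+r)\Gamma(x-r)}\cdot\frac{\xi(2x-1)}{\xi(2x)}=\frac{\xi_r(1-x)}{\xi_r(x)}.\]

A short simple root belongs to a $\GL_2(B)$ in the Levi subgroup of $P$, and there the section is spherical. With $u=\lambda_i+\lambda_j$, the factor is $\prod_v\int_{B_v}\|(1,x)\|_v^{-u-2}\,dx$. Here $\|(1,x)\|_p=\vol(B_{0,p}+xB_{0,p})^{1/2}$ and $\|(1,x)\|_\infty=1+n(x)$. The measures give $B_{0,p}$ volume one and $B_0$ covolume one. Let $\zeta_{B,p}(u)=\int_{B_{0,p}}|n(y)|_p^u\,d^\times y$, which is the Euler factor of $\zeta(u)\zeta^B(u-1)$ at $p$. Then
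\[\zeta_{B,p}(u+2)\,\|(1,x)\|_p^{-u-2}=\int_{y,\ yx\in B_{0,p}}|n(y)|_p^{u+2}\,d^\times y,\]
and the integral of the right side over $x$ is $\zeta_{B,p}(u)$. The Euclidean covolume of $B_0$ is $D_B/4$, so the real integral is $4\pi^2/(D_B\,u(u+1))=D_B^{-1}\Gamma_\C(u)/\Gamma_\C(u+2)$.
\end{proof}

\subsection{Proof of Theorem \ref{eis}} The short roots enter $S_w$ in the order $u_2+u_3$, $u_1+u_3$, $u_1+u_2$, and for them $\lambda_i+\lambda_j$ equals $2s+1$, $2s-1$, $2s-3$. Their factors therefore telescope. If $S_w$ contains $m$ short roots, then
\begin{equation}\label{cw}c_w(s)=\frac{\xi_B(2s+3-2m)}{\xi_B(2s+3)}\prod_{2u_i\in S_w}\frac{\xi_r(1-s_i)}{\xi_r(s_i)},\qquad(s_1,s_2,s_3)=(s-2,\,s,\,s+2).\end{equation}

All six roots occur for $w_0$. Hence $c_{w_0}(s)=\Delta_1(1-s)/\Delta_1(s)$, where
\[\Delta_1(s)=\xi_r(s-2)\,\xi_r(s)\,\xi_r(s+2)\,\xi_B(2s+3).\]
By the duplication formula,
\[\Delta_1(s)/\Delta(s)\doteq\Gamma_\C(2s+3)\zeta(2s+3)\zeta(2s-4)\doteq(s+1)s(s-1)(s-2)\,\xi(2s+3)\,\xi(2s-4),\]
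which is invariant under $s\mapsto1-s$. So $\Delta(s)c_{w_0}(s)=\Delta(1-s)$, and (4) gives the functional equation.

By the functional equation and (3), it now suffices to show that in the half-plane $\re(s)\ge\frac12$ the poles of each $\Delta(s)c_w(s)$ lie in $\frac12\Z\cap[\frac12,3]$. We have
\[\Delta(s)\doteq(D_B/\pi)^s\,\xi_r(s)\,\xi_r(s+2)\,\Gamma(s+r-2)\,\zeta^B(2s+2).\]
The trivial zeros of $\zeta^B(2s+2)$ cancel the poles of $\Gamma(s+r-2)$ at $s\le-2$. So the poles of $\Delta$ lie in $\frac12\Z\cap[-2,2]$, which settles the case $w=w_0$. If $w\neq w_0$, then $2u_1\notin S_w$, and $\Delta(s)$ cancels every denominator $\xi_r(s_i)$ in (\ref{cw}). The other denominator, $\xi_B(2s+3)$, has no zeros in the half-plane. The remaining factors have poles there only at points of $\frac12\Z$ with $s\le\frac52$. This proves Theorem \ref{eis}, and with it Theorem \ref{main}. \qed

\begin{thebibliography}{99}

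\bibitem{andrianov2} A.~N. Andrianov, \emph{Euler products corresponding to Siegel modular forms of genus 2}, Russian Math. Surveys \textbf{29} (1974), no.~3, 45--116.

\bibitem{andrianovFact} A.~N. Andrianov, \emph{On factorization of Hecke polynomials for the symplectic group of genus $n$}, Math. USSR-Sb. \textbf{33} (1977), 343--373.

\bibitem{andrianovBook} A.~N. Andrianov, \emph{Quadratic forms and Hecke operators}, Grundlehren Math. Wiss. 286, Springer, 1987.

\bibitem{bd} S.~B\"ocherer and S.~Das, \emph{On fundamental Fourier coefficients of Siegel modular forms}, arXiv:1810.00762.

\bibitem{cg} G.~Chenevier and W.~T. Gan, \emph{Triality and functoriality}, arXiv:2510.21169.

\bibitem{ers} E.~Eischen, G.~Rosso and S.~Shah, \emph{Algebraicity of Spin $L$-functions for $\GSp_6$}, arXiv:2408.03442.

\bibitem{evdokimov} S.~A. Evdokimov, \emph{Dirichlet series, multiple Andrianov zeta-functions in the theory of Euler modular forms of genus 3}, Dokl. Akad. Nauk SSSR \textbf{277} (1984), 25--29.

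\bibitem{garrett} P.~B. Garrett, \emph{Decomposition of Eisenstein series: Rankin triple products}, Ann. of Math. (2) \textbf{125} (1987), 209--235.

\bibitem{glo} A.~Gerasimov, D.~Lebedev and S.~Oblezin, \emph{Baxter operator and Archimedean Hecke algebra}, arXiv:0706.3476.

\bibitem{gl} B.~H. Gross and M.~W. Lucianovic, \emph{On cubic rings and quaternion rings}, J. Number Theory \textbf{129} (2009), 1468--1478.

\bibitem{langlandsEP} R.~P. Langlands, \emph{Euler products}, Yale University Press, 1971.

\bibitem{langlandsFE} R.~P. Langlands, \emph{On the functional equations satisfied by Eisenstein series}, Lecture Notes in Math. 544, Springer, 1976.

\bibitem{mw} C.~M{\oe}glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Tracts in Math. 113, Cambridge University Press, 1995.

\bibitem{pollack} A.~Pollack, \emph{The Spin $L$-function on $\GSp_6$ for Siegel modular forms}, Compos. Math. \textbf{153} (2017), 1391--1432; arXiv:1506.03406.

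\bibitem{tamagawa} T.~Tamagawa, \emph{On the $\zeta$-functions of a division algebra}, Ann. of Math. (2) \textbf{77} (1963), 387--405.

\end{thebibliography}
\end{document}
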